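\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Counting Knapsack Solutions by Keeping Every Third Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\v{S}tefankovi\v{c}, Vempala and Vigoda showed that the number of
solutions to a knapsack instance with $n$ items can be approximated
deterministically, with relative error $\eps$, in time
$O(n^3\eps^{-1}\log(n/\eps))$. We give a simpler proof. The algorithm
lists subset sums one item at a time. In each sorted list it keeps the
first $\lceil 2n/\eps\rceil$ sums and lets every third later sum stand
for three. No count is computed until the last step, and the error
analysis comes down to the fact that division by three leaves a remainder
of at most two. The thinning rule is adapted from quantile sketches for
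data streams. Implemented by merging, the algorithm takes time
$O(n^3\eps^{-1})$.
\end{abstract}

\section{Introduction}

Most approximation schemes for \#P-complete problems rely on random
sampling. Counting knapsack solutions is one of the few problems for which
a deterministic scheme is known, and it is natural to ask how little is
needed to obtain one. The input consists of nonnegative integer weights
$w_1,\dots,w_n$ and an integer capacity $C$. The goal is to estimate the
number $Z$ of subsets of the $n$ items whose total weight is at most $C$.

The first fully polynomial schemes, due to Morris and Sinclair~\cite{MS}
and to Dyer~\cite{Dyer}, were randomized. Deterministic ones were found
independently by \v{S}tefankovi\v{c}, Vempala and Vigoda~\cite{SVV} and by
Gopalan, Klivans and Meka~\cite{GKM}. Simpler proofs were then given by
Rizzi and Tomescu~\cite{RT}, by Halman~\cite{Halman}, and by Gawrychowski,
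Markin and Weimann~\cite[Section~3]{GMW}. With more work, deterministic
running times of $\widetilde O(n^{2.5}\eps^{-1.5})$ \cite{GMW} and
$\widetilde O(n^{2.4}\eps^{-1.4})$ \cite{JPS} can be reached; see
\cite{FJ,CMMZ} for further progress on speed. Our concern here is the
simplicity of the proof.

Let $Z(i,c)$ be the number of subsets of the first $i$ items that have
weight at most $c$, so that $Z=Z(n,C)$. Splitting these subsets according
to whether they contain item $i$ gives
\begin{equation}\label{recur}
Z(i,c)=Z(i-1,c)+Z(i-1,c-w_i).
\end{equation}
The deterministic schemes above compress this recurrence by computing
counts and rounding them to a roughly geometric scale. In~\cite{SVV} the
scale consists of the powers of $1+\eps/(n+1)$, and \eqref{recur} is
replaced by a min--max recurrence for the inverse function. The simplest
proofs we know are those of \cite{RT} and \cite[Section~3]{GMW}. The first
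evaluates \eqref{recur} in floating-point arithmetic and stores each row
as a list of (capacity, count) pairs. The second stores sums with their
multiplicities, accumulates the multiplicities, cuts the resulting step
function at a geometric sequence of thresholds, and takes differences to
recover multiplicities. Each has to set up a scale, bound its size and its
rounding error, and compute the rounded step function in a sweep that does
arithmetic on counts.

We dispense with the scale and with the arithmetic on counts. We store
bare subset sums, and the \emph{position} of a sum in a sorted list
decides what happens to it. Suppose that we keep only every third entry of
a sorted list and count each survivor three times. The number of entries
below any threshold then drops by at most two. If the first $k$ entries
are exempt from this thinning, a drop can occur only when that number
exceeds $k$, so the relative loss is at most $2/k$.

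Thinning of this kind is a standard tool for estimating quantiles of a
data stream, going back to Munro and Paterson~\cite{MP} and Manku,
Rajagopalan and Lindsay~\cite{MRL}. Summaries with relative error were
given, among others, by Zhang and Wang~\cite{ZW}. The device of exempting
the smallest entries is taken from the ``relative compactor'' of Cormode,
Karnin, Liberty, Thaler and Vesel\'y~\cite{CKLTV}, which keeps every
second entry among those not exempt. What we add is the application to
knapsack, which we have not seen elsewhere, and the use of three in place
of two. Each item doubles the lists, and thinning by three keeps them
short in a single round, with every list treated on its own.

This gives a self-contained proof of the main theorem of~\cite{SVV}.

\begin{theorem}\label{thm:main}
Given $w_1,\dots,w_n$, $C$ and $\eps\in(0,1)$, a number $Z'$ satisfying
$(1-\eps)Z\le Z'\le Z$ can be computed deterministically in time
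$O(n^3\eps^{-1}\log(n/\eps))$, and in fact in time $O(n^3\eps^{-1})$.
\end{theorem}

As in~\cite{SVV}, adding or comparing sums of weights takes unit time, as
do operations on array indices. We do not need unit-cost arithmetic on
counts, which can have $n$ bits. The bound $O(n^3\eps^{-1})$ is not itself
new: it is obtained in~\cite[Section~3]{GMW} when such arithmetic is
allowed.

\section{Algorithm}
\label{sec:algorithm}

Assume $n\ge1$. The algorithm fills a table of lists $T[i,h]$, for
$0\le h\le i\le n$. An entry of $T[i,h]$ is the weight of a subset of the
first $i$ items, and it stands for $3^h$ subsets. Lists may contain
repeated values, and these are always counted separately. The table's
estimate of $Z(i,c)$ is
\[
N(i,c):=\sum_{h=0}^{i}3^h\cdot
\big(\text{number of entries of $T[i,h]$ that are at most $c$}\big).
\]
The algorithm evaluates $N$ only once, to produce its output.

\begin{center}
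\fbox{\parbox{4.7in}{
{\bf ThinSums}

\medskip
Input: $w_1,\dots,w_n$, $C$ and $\eps\in(0,1)$.

\begin{enumerate}
\item Let $k=\lceil 2n/\eps\rceil$. Start with the single entry $0$ in
$T[0,0]$ and with all other lists empty.
\item For $i=1,\dots,n$ and $h=0,\dots,i-1$:
\begin{enumerate}
\item take $x$ and $x+w_i$ for each entry $x$ of $T[i-1,h]$, and sort
these numbers as $x_1\le x_2\le\cdots$;
\item put $x_1,\dots,x_k$ into $T[i,h]$, and put
$x_{k+3},x_{k+6},x_{k+9},\dots$ into $T[i,h+1]$, stopping when the
numbers run out.
\end{enumerate}
\item Output $Z'=N(n,C)$.
\end{enumerate}
}}
\end{center}

Two facts about the table are needed, one for accuracy and one for speed.
Both are proved in Section~\ref{sec:proofs}. Note that $k>2$.

\begin{lemma}\label{lem:approx}
For all $0\le i\le n$ and all integers $c$,
\[
(1-2/k)^i\,Z(i,c)\le N(i,c)\le Z(i,c).
\]
\end{lemma}

\begin{lemma}\label{lem:size}
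Every list $T[i,h]$ has at most $2k$ entries.
\end{lemma}

Bernoulli's inequality gives $(1-2/k)^n\ge1-2n/k\ge1-\eps$. Hence
Lemma~\ref{lem:approx}, with $i=n$ and $c=C$, shows that
$(1-\eps)Z\le Z'\le Z$.

\subsection{Running Time}

By Lemma~\ref{lem:size}, each of the $n(n+1)/2$ iterations of step~2 sorts
at most $4k$ numbers. The total time is
$O(n^2k\log k)=O(n^3\eps^{-1}\log(n/\eps))$. Step~3 scans the last row in
time $O(nk)$ and applies Horner's rule. The latter takes $O(n)$ additions
of integers no larger than $Z'\le2^n$, which is $O(n^2)$ bit operations.

To remove the logarithm, keep the lists sorted. Step~2(a) then merges a
sorted list with a shifted copy of itself, and step~2(b) merges a sorted
sequence into each of two lists. An iteration takes time $O(k)$, for a
total of $O(n^3\eps^{-1})$. Theorem~\ref{thm:main} follows.

\section{Proofs of Lemmas}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
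We use induction on $i$. Both $N(0,c)$ and $Z(0,c)$ equal $1$ for $c\ge0$
and $0$ for $c<0$. Now fix $i\ge1$ and $c$. For $0\le h<i$, let $m_h$ be
how many of the numbers sorted in iteration $(i,h)$ are at most $c$. Since
$x+w_i\le c$ exactly when $x\le c-w_i$,
\begin{equation}\label{double}
\sum_{h<i}3^hm_h=N(i-1,c)+N(i-1,c-w_i).
\end{equation}
The numbers counted by $m_h$ are $x_1,\dots,x_{m_h}$. Step~2(b) therefore
gives
\[
N(i,c)=\sum_{h<i}3^hm_h',\qquad\text{where}\quad
m_h'=\begin{cases}
m_h&\text{if }m_h\le k,\\
k+3\lfloor(m_h-k)/3\rfloor&\text{if }m_h>k.
\end{cases}
\]
The loss $m_h-m_h'$ is $0$ if $m_h\le k$, and is $0$, $1$ or $2$ if
$m_h>k$. In both cases $(1-2/k)m_h\le m_h'\le m_h$. So $N(i,c)$ lies
between $1-2/k$ and $1$ times the sum~\eqref{double}. By the induction
hypothesis and~\eqref{recur}, that sum lies between $(1-2/k)^{i-1}$ and
$1$ times $Z(i,c)$. The two bounds together give the claim.
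\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
The claim holds in row $0$. If it holds in row $i-1$, then each iteration
$(i,h)$ sorts at most $4k$ numbers. So $T[i,h]$ receives at most $k$
entries from iteration $(i,h)$, at most $(4k-k)/3=k$ from iteration
$(i,h-1)$, and no others.
\end{proof}

\end{document}
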